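\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\ct}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Expansion scaling of superfluid quantum gases to all orders in the trap anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve to all orders in the anisotropy $\epsilon$ the scaling equations of a superfluid released from an elongated trap, for any polytropic index $\gamma>1/2$. For a Bose-Einstein condensate we obtain the asymptotic aspect ratio in closed form through relative order $\epsilon^4$, correct the known $\epsilon^2$ term, sum the leading logarithms, and prove that the full series diverges. For almost every other $\gamma$ we prove that the series converges, in powers of $\epsilon^2$ and $\epsilon^{4\gamma-2}$, and we express four of its coefficients through Beta functions. We also give a resummation that converges for every $\epsilon$, uniformly in time.
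\end{abstract}

\maketitle

\section{Introduction}

Trapped quantum gases are usually imaged after a period of free flight, and the properties of the trapped cloud are inferred from the shape of the expanded one \cite{reviews}. A hydrodynamic superfluid whose chemical potential is proportional to the power $\gamma$ of the density expands self-similarly \cite{castin,kagan,menotti}. For a cylindrical trap with $\epsilon=\omega_z/\omega_\perp$, the radii grow by factors that obey
\begin{equation}
\ddot b_\perp=b_\perp^{-2\gamma-1}b_z^{-\gamma},\qquad
\ddot b_z=\epsilon^2\,b_\perp^{-2\gamma}b_z^{-\gamma-1},\qquad
b_i(0)=1,\quad \dot b_i(0)=0,
\label{eq:scaling}
\end{equation}
where dots denote derivatives in $\tau=\omega_\perp t$. A Thomas-Fermi Bose-Einstein condensate (BEC) has $\gamma=1$, and the unitary Fermi gas has $\gamma=2/3$. The final shape is measured by $AR_\infty=\lim_{\tau\to\infty}b_\perp/b_z$.

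For the BEC, the solution of Castin and Dum \cite{castin} gives $AR_\infty\simeq2/\pi\epsilon^2$. Corrections cannot be read off a naive series in $\epsilon^2$, whose terms grow with time. Egusquiza, Modugno and Valle Basagoiti \cite{emv} overcame this at next-to-leading order by a multiple-scale calculation. They found relative corrections of order $\epsilon^2\ln\epsilon$ and $\epsilon^2$ for $\gamma=1$. For $1/2<\gamma<1$ they found the term of order $\epsilon^{4\gamma-2}$, and the part of the $\epsilon^2$ term that is singular as $\gamma\to1$. The index $\gamma=2/3$ is special, since Eqs.~(\ref{eq:scaling}) then reduce to elliptic integrals \cite{anisimov,kuznetsov}. Apart from that case, we know of no analytic result for $AR_\infty$ beyond those of Ref.~\cite{emv}.

In this paper we obtain the complete expansion, with controlled remainders, and we study its convergence. The results are the following.
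\begin{enumerate}
\item For every $\gamma>1/2$, Eq.~(\ref{eq:rule}) gives the expansion of $AR_\infty$ to any order by quadratures. A resummed form of the solution converges at all times and for every $\epsilon$, with the error bound (\ref{eq:error}).
\item For the BEC, Eq.~(\ref{eq:bec}) gives all terms through relative order $\epsilon^4$. It also corrects a constant in the $\epsilon^2$ term of Ref.~\cite{emv}. The leading logarithms of all orders are summed in Eq.~(\ref{eq:LL}). The full series diverges for almost every $\epsilon$.
\item For almost every $\gamma>1/2$ the series converges at small $\epsilon$. Equation (\ref{eq:general}) gives the complete $\epsilon^2$ term, and the terms of order $\epsilon^{8\gamma-4}$ and $\epsilon^{4\gamma}$.
\end{enumerate}

Our method is a matching of asymptotic expansions \cite{vandyke}, arranged so that both expansions converge in a common region. The crossover between the two time scales turns out to be the passage of an orbit near a saddle point. It is well known that such passages produce series in powers and logarithms, called Dulac series \cite{duignan,marin}. The general theory thus anticipates the form of the answer, while the coefficients and the convergence properties are specific to Eqs.~(\ref{eq:scaling}).

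In Sect.~\ref{sect:form} we reformulate the equations and describe the early-time (\S\ref{sect:naive}) and late-time (\S\ref{sect:late}) expansions. In Sect.~\ref{sect:two} we give the resummation (\S\ref{sect:resum}) and the matching rule (\S\ref{sect:match}). We then treat the BEC (\S\ref{sect:bec} and \S\ref{sect:div}) and a general index (\S\ref{sect:gen}). Section \ref{sect:concl} contains the conclusions.

\section{Formulation of the problem}
\label{sect:form}

We write
\[
\delta=\epsilon^2,\quad \nu=2\gamma-1>0,\quad x=b_\perp,\quad z=b_z,\quad p=\dot b_\perp,\quad w=\dot b_z/\delta .
\]
The canonical momenta of Ref.~\cite{emv} are $p_\perp=p$ and $p_z=w/2$. Energy conservation gives
\begin{equation}
\gamma p^2+\tfrac12\gamma\delta w^2+x^{-2\gamma}z^{-\gamma}=1,\qquad
AR_\infty=\frac{\sqrt{1/\gamma-\delta w_\infty^2/2}}{\delta\,w_\infty},
\label{eq:energy}
\end{equation}
so that it suffices to find the final value $w_\infty$. Since $x$ increases from $1$ to $\infty$, it can replace time:
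\begin{equation}
p^2=2\int_1^x\frac{dy}{y^{2\gamma+1}z^{\gamma}},\qquad
w=\int_1^x\frac{dy}{y^{2\gamma}z^{\gamma+1}p},\qquad
z=1+\delta\int_1^x\frac wp\,dy .
\label{eq:integral}
\end{equation}
In particular $dw=(x/z)\,dp$.

Let $\D=d/d\ln x$. The logarithmic derivatives
\begin{equation}
\beta=\D\ln z=\frac{\delta xw}{zp},\qquad
m=\D\ln w=\frac{x^{-\nu}}{z^{\gamma+1}wp},\qquad
u=\D\ln p=\frac{x^{-2\gamma}}{z^{\gamma}p^2}
\label{eq:bmu}
\end{equation}
obey a closed system from which $\delta$ has disappeared:
\begin{equation}
\begin{aligned}
\D\beta&=\beta\,[1-\beta+m-u],\\
\D m&=-m\,[\nu+(\gamma+1)\beta+m+u],\\
\D u&=-u\,[2\gamma+\gamma\beta+2u].
\end{aligned}
\label{eq:LV}
\end{equation}
For small $\delta$ the orbit passes close to the saddle at the origin and ends at $(1,0,0)$.

Throughout, $K$ is a constant that may change from line to line. In the rest of this section we let $\gamma$ vary in a small complex neighborhood of a real value larger than $1/2$. This will be used to treat rational indices.

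\subsection{The naive expansion to all orders}
\label{sect:naive}

At $\delta=0$ we have $z=1$, $\gamma p^2=1-x^{-2\gamma}$, and $w$ tends to
\begin{equation}
c=\frac1{2\sqrt\gamma}\,\mathrm B\Big(1-\frac1{2\gamma},\frac12\Big),
\end{equation}
which is the constant $c(\gamma)$ of Ref.~\cite{emv}. Here $\mathrm B$ is the Beta function.

The values of $z,p,w$ at $x=2$ are holomorphic in $\gamma$ and in small $\delta$, by analytic dependence on parameters. Now take $x\ge2$ and $|\delta|x\le r_0$, with $r_0$ small. As long as $w/p$ stays bounded, Eq.~(\ref{eq:integral}) gives $z=1+O(r_0)$. Since $y^{-2\gamma}$ is integrable at infinity, $p$ and $w$ then stay within $O(r_0)$ of their values at $\delta=0$, and this keeps $w/p$ bounded. Hence $z,p,w$ and their reciprocals are holomorphic and uniformly bounded for $|\delta|x\le r_0$. By Cauchy's estimate the naive series converges there, and its remainder after $N$ terms is $O(|\delta x|^N)$.

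Each order follows from the previous ones by integrating, in turn,
\[
\D z=\delta x\,w/p,\qquad \D p^2=2x^{-2\gamma}z^{-\gamma},\qquad \D w=x^{-\nu}z^{-\gamma-1}/p .
\]
By induction, the coefficient of $\delta^n$ is a finite sum of terms
\begin{equation}
x^{\,i-j\nu}(\ln x)^l\times(\text{convergent power series in }x^{-2\gamma}),\qquad 0\le i\le n,\quad j,l\ge0 .
\label{eq:innerform}
\end{equation}
A logarithm is produced only if $i-j\nu-2\gamma k=0$ for nonnegative integers $i,j,k$, not all zero. This cannot happen for irrational $\gamma$. The coefficients of the powers of $x$, including the integration constants fixed at $x=2$, are meromorphic in $\gamma$.

\subsection{The late-time expansion}
\label{sect:late}

At any point of the trajectory we have the exact relation
\begin{equation}
w_\infty=w\,\Phi(\beta,m,u),\qquad \Phi=\exp\int_0^\infty m(\ell)\,d\ell ,
\label{eq:Phi}
\end{equation}
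where the integral runs along the orbit of (\ref{eq:LV}) that starts at $(\beta,m,u)$.

The function $\Phi$ is holomorphic and bounded for $0<|\beta|<2$, $|\arg\beta|<\pi/8$ and $|m|,|u|<r_0$. To see this, put $E(\ell)=\exp\int_0^\ell(m-u)$. The first of Eqs.~(\ref{eq:LV}) gives
\[
\frac1{\beta(\ell)}=\frac{e^{-\ell}}{E(\ell)}\Big[\frac1{\beta(0)}+\int_0^\ell e^{\ell'}E(\ell')\,d\ell'\Big].
\]
While $E$ is close to $1$, we therefore have $|\beta|<3$ and $|\arg\beta|<\pi/4$. The other two equations then give $|m|,|u|\le r_0e^{-\ell\,\mathrm{Re}\,\nu/2}$, which keeps $E$ close to $1$ for all $\ell$. The integral in (\ref{eq:Phi}) thus converges uniformly.

It follows that the series $\Phi=\sum\phi_{jk}(\beta)m^ju^k$ converges uniformly down to $\beta=0$. We have $\phi_{00}=1$ and $\phi_{0k}=0$ for $k>0$. The identity $(\D+m)\Phi=0$ gives
\begin{multline}
\beta(1-\beta)\phi_{jk}'-\big[j\nu+2\gamma k+(j\gamma+j+k\gamma)\beta\big]\phi_{jk}\\
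=-(\beta\partial_\beta-j+2)\phi_{j-1,k}+(\beta\partial_\beta+j+2k-2)\phi_{j,k-1}.
\label{eq:rec}
\end{multline}
The homogeneous solution is $\beta^{j\nu+2\gamma k}(1-\beta)^{-3\gamma(j+k)}$, so regularity at $\beta=1$ fixes $\phi_{jk}$. By variation of constants and induction, $\phi_{jk}$ is a finite sum of terms
\begin{equation}
\beta^{\,i\nu}(\ln\beta)^l\times(\text{function holomorphic for }|\beta|<1),\qquad i=0,\dots,j+k .
\label{eq:outerform}
\end{equation}
The right side of (\ref{eq:rec}) contains only $i<j+k$. Hence there are again no logarithms for irrational $\gamma$, and the coefficients of the powers of $\beta$ are meromorphic in $\gamma$.

\section{Two-scale approach}
\label{sect:two}

\subsection{A convergent resummation}
\label{sect:resum}

Secular terms arise when the negative powers of $z$ in (\ref{eq:integral}) are expanded. A Picard iteration avoids this. Start from $z_{[0]}=1$, compute $p_{[n]}$ and $w_{[n]}$ from $z_{[n]}$, and then $z_{[n+1]}$ from them. In this subsection $\gamma$ and $\delta>0$ are real, and constants depend only on $\gamma$ and on an arbitrary upper bound for $\delta$.

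The iterates and the exact solution have $z\ge1$. Then $dw=(x/z)dp$ gives $w\le xp$, and so $z\le1+\delta x^2$. By (\ref{eq:integral}), $p$ and $w$ lie between two constant multiples of $\min(1,\sqrt{x-1})$. The exact $z$ is therefore at least $(1+\delta x)/K$.

Let $\Delta_n(x)$ be the supremum of the relative errors of $p_{[n]}$ and $w_{[n]}$ on $(1,x]$, and put $\Delta_{-1}=1$. The last of Eqs.~(\ref{eq:integral}) gives
\[
\frac{|z_{[n]}-z|}{z}\le\frac{K\delta}{1+\delta x}\int_1^x\Delta_{n-1}\,dy\le\frac{K\delta x}{1+\delta x}\,\Delta_{n-1}(x).
\]
The same bounds hold for the absolute errors of $z^{-\gamma}$ and $z^{-\gamma-1}$. We insert them in the other two equations, using the first bound on $[1,2]$ and the second beyond. This gives
\[
\Delta_n(x)\le K\int_1^x\frac{\delta\,y^{1-2\gamma}}{1+\delta y}\,\Delta_{n-1}(y)\,dy .
\]
Iterating this inequality, we obtain
\begin{equation}
\Delta_n(\infty)\le\frac{(K\Omega)^{n+1}}{(n+1)!},\qquad
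\Omega=\int_1^\infty\frac{\delta\,y^{1-2\gamma}dy}{1+\delta y}=
\begin{cases}O(\delta^{\nu}),&\gamma<1,\\ O(\delta|\ln\delta|),&\gamma=1,\\ O(\delta),&\gamma>1,\end{cases}
\label{eq:error}
\end{equation}
where the last estimates refer to $\delta\to0$. Up to a constant, the same bound holds for the relative errors of $z_{[n+1]}$ and of the time $\int_1^xdy/p_{[n]}$. The scheme thus converges for every $\epsilon$, uniformly over the whole flight.

\subsection{Matching of the two scales}
\label{sect:match}

To obtain the series for $w_\infty$, we evaluate (\ref{eq:Phi}) at $x=\chi\delta^{-1/2}$, with $1\le\chi\le2$. There $\delta x$, $1/x$, $\beta$, $m$ and $u$ are all bounded by positive powers of $\delta$. Each expansion of Sect.~\ref{sect:form} can therefore be truncated with an error below any prescribed power of $\delta$. Inserting (\ref{eq:innerform}) and (\ref{eq:outerform}) in (\ref{eq:bmu}) and (\ref{eq:Phi}) gives the asymptotic expansion
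\begin{equation}
w_\infty\sim\sum_{e,f\in\mathcal E}(\delta x)^e\,x^{-f}\,\Pi_{ef}(\ln\delta,\ln x),\qquad
\mathcal E=\{j+k\nu:\ j,k=0,1,\dots\},
\label{eq:double}
\end{equation}
where the $\Pi_{ef}$ are polynomials.

The general term is $\delta^{(e+f)/2}\chi^{e-f}\Pi_{ef}(\ln\delta,\ln\chi-\frac12\ln\delta)$. An asymptotic expansion in powers of $\delta$ and $\ln\delta$ is unique, and $w_\infty$ does not depend on $\chi$. Since the functions $\chi^a(\ln\chi)^l$ are linearly independent, $\Pi_{ef}$ vanishes for $e\ne f$, and $\Pi_{ee}$ does not depend on $\ln x$.

Let $\ct{\,\cdot\,}$ denote the term with no power of $x$ or $\ln x$ in the large-$x$ expansion, taken order by order in $\delta$. We have proved that, for every $\gamma>1/2$ and every $N$,
\begin{equation}
w_\infty=\sum_{e\in\mathcal E,\ e\le N}\delta^e\,\Pi_{ee}(\ln\delta)+o(\delta^N),\qquad
\sum_{e\in\mathcal E}\delta^e\,\Pi_{ee}=\ct{w\,\Phi}.
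\label{eq:rule}
\end{equation}

For irrational $\gamma$ the series is $\sum a_{jk}(\gamma)\delta^{j+k\nu}$, with meromorphic $a_{jk}$. At a rational $\gamma_0$, each term is replaced by the constant term of its Laurent series in $\gamma-\gamma_0$, so that poles turn into logarithms (compare Ref.~\cite{marin} for planar saddles). Indeed, any truncation of (\ref{eq:double}) holds uniformly on a small circle around $\gamma_0$, because it involves finitely many meromorphic coefficients. Those with $e\ne f$ vanish for real irrational $\gamma$, and hence identically. As $w_\infty$ is holomorphic in $\gamma$, its value at $\gamma_0$ is its mean over the circle.

\subsection{The boson case through order $\epsilon^4$}
\label{sect:bec}

For $\gamma=1$ we have $c=\pi/2$, and the variable $s=xp$ is more convenient than $x$. Equation (\ref{eq:energy}) gives $\dot s=1-\delta w^2/2$ and $x^2\dot s=s^2+1/z$. Therefore
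\begin{equation}
\frac{dw}{ds}=\frac1{z(1+zs^2)},\qquad \frac{dz}{ds}=\kappa\equiv\frac{\delta w}{1-\delta w^2/2},
\label{eq:becsys}
\end{equation}
and
\[
\beta=(1+u)\frac{\kappa s}{z},\qquad m=\frac1{wz^2s},\qquad u=\frac1{zs^2}.
\]
As in \S\ref{sect:naive}, the naive series of (\ref{eq:becsys}) has remainder $O(|\delta s|^N)$ for $1\le s\le r_0/|\delta|$. Its $n$th coefficient is $s^n$ times a series in $1/s$ and $\ln s$. Hence the proof of (\ref{eq:rule}) applies with $s$ in place of $x$.

Put $s=\tan\theta$ and $S=\sin^2\theta$, and write $w=\theta+\delta w_1+\delta^2w_2+\dots$ and $z=1+\delta z_1+\delta^2z_2+\dots$. The corrections vanish at $\theta=0$ and obey
\[
\frac{dz_1}{ds}=\theta,\qquad \frac{dw_1}{d\theta}=-(1+S)z_1,\qquad
\frac{dz_2}{ds}=w_1+\frac{\theta^3}2,\qquad \frac{dw_2}{d\theta}=(1+S+S^2)z_1^2-(1+S)z_2 .
\]
Define $\lambda=-\ln\cos\theta$, $\Lambda_n=\int_0^\theta\lambda^nd\theta$ and $T_n=\int_0^\theta\theta^n\tan\theta\,d\theta$. The solutions, which can be checked by differentiation, are
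\begin{align*}
z_1&=\theta s-\lambda,\\
w_1&=\tfrac72\Lambda_1-2\theta\lambda+\tfrac14z_1\sin2\theta,\\
z_2&=s\left(\tfrac72\Lambda_1-2\theta\lambda+\tfrac12\theta^3\right)+\tfrac52z_1-\tfrac54\theta^2-\lambda^2-\tfrac32T_2,\\
w_2&=\left[\tfrac14z_2-\tfrac1{16}(7+2S)z_1^2\right]\sin2\theta+\tfrac14\theta(1-S)z_1+\tfrac{33}8\theta^2s-\tfrac56\theta^3\\
&\quad-\lambda\left(\tfrac{49}4\theta+\theta\lambda+7\Lambda_1\right)+\tfrac{65}4\Lambda_1+\tfrac{91}8\Lambda_2+\tfrac94\theta T_2-\tfrac{13}4T_3 .
\end{align*}

At large $s$ we have $\lambda=\ln s+O(s^{-2})$, and $\ct{sf(\theta)}=-f'(c)$ for analytic $f$. The Fourier series $\lambda=\ln2+\sum_{k\ge1}(-1)^k\cos(2k\theta)/k$, with an integration by parts for $T_n$, gives
\begin{gather*}
\ct{\Lambda_1}=c\ln2,\qquad \ct{\Lambda_2}=c\ln^22+\tfrac13c^3,\\
\ct{T_2}=-c^2\ln2-\tfrac78\zeta(3),\qquad \ct{T_3}=-c^3\ln2-\tfrac32c\,\zeta(3).
\end{gather*}
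It follows that
\begin{equation}
\frac{\ct{w_1}}c=\frac12+\frac72\ln2,\qquad
\frac{\ct{w_2}}c=-\frac{19}4+18\ln2+\frac{91}8\ln^22+\frac{77}{24}c^2+c^2\ln2+\frac{93}{32}\zeta(3).
\label{eq:wconst}
\end{equation}
With $\mu=\frac12(1+7\ln2+c^2)$, we also have $\ct\kappa=c\delta(1+\mu\delta+\dots)$ and $\ct{z_2/s}=c(\mu+2)$.

We turn to the late-time factor. Equation (\ref{eq:rec}) is solved by
\begin{align*}
\phi_{10}&=\frac{1-\beta^2+2\beta\ln\beta}{(1-\beta)^3},\\
\phi_{20}&=\frac{\beta(7+2\ln\beta)+\beta^2(\frac12+9\ln\beta-\ln^2\beta)+\beta^3(4\ln\beta-7)-\frac12\beta^4}{(1-\beta)^6}.
\end{align*}
The numerators vanish at $\beta=1$, which singles out the regular solutions.

Through order $\delta^2$, only the terms of (\ref{eq:double}) with $e=f\le2$ matter. We may thus keep just $w(1+m\phi_{10}+m^2\phi_{20})$, expand it through $\beta^2$, and set $\beta=\kappa s/z$. Besides $w$, this leaves five terms. In terms of
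\[
L=\ln(\pi\epsilon^2/2),
\]
their constant parts through order $\delta^2$ are
\begin{align*}
\ct{1/(z^2s)}&=-2c\delta-c\,(2\mu+10)\,\delta^2,\\
\ct{\kappa\,(3+2\ln\beta)/z^3}&=c\,(3+2L)\,\delta+c\,[\mu(5+2L)+28+12L]\,\delta^2,\\
\ct{\kappa^2s\,(5+6\ln\beta)/z^4}&=-c\,(16+12L)\,\delta^2,\\
\ct{\kappa\,(7+2\ln\beta)/(wz^5s)}&=-c\,(37+10L)\,\delta^2,\\
\ct{\kappa^2(\tfrac{85}2+21\ln\beta-\ln^2\beta)/(wz^6)}&=c\,(\tfrac{85}2+21L-L^2)\,\delta^2 .
\end{align*}
Adding these and (\ref{eq:wconst}), we obtain
\begin{equation}
\frac{2w_\infty}{\pi}=1+\epsilon^2\Big(2L+\frac32+\frac72\ln2\Big)
+\epsilon^4\Big[-L^2+\Big(12+7\ln2+\frac{\pi^2}4\Big)L+k_2\Big]+O(\epsilon^6|L|^3),
\label{eq:bec}
\end{equation}
where
\begin{equation}
k_2=\frac{17}4+\frac{57}2\ln2+\frac{91}8\ln^22+\frac{113\pi^2}{96}+\frac{\pi^2}4\ln2+\frac{93}{32}\zeta(3)\simeq46.29 .
\end{equation}
The power of $L$ in the remainder is justified in \S\ref{sect:div}. The aspect ratio follows from (\ref{eq:energy}), with the same relative accuracy.

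At first order, (\ref{eq:bec}) reads
\[
p_z^\infty=\frac\pi4+\frac{\pi\epsilon^2}8\left[3+3\ln2+4\ln(\pi\epsilon^2)\right]+\dots
\]
The formula of Ref.~\cite{emv} has $2$ in place of the first $3$. We confirm our value by a separate calculation at the end of \S\ref{sect:gen}.

\subsection{Leading logarithms and divergence of the boson series}
\label{sect:div}

We keep $\gamma=1$ and denote by $\hat w(\delta,L)$ the full series (\ref{eq:rule}). Its dependence on $L$ is governed by an equation of renormalization-group type, as is familiar for secular terms \cite{cgo}. We derive this equation by analytic continuation around $\beta=0$.

Consider two first integrals of (\ref{eq:LV}). The first, $\rho$, is four times the value of $m$ where the orbit crosses $\beta=1/2$. The second, $\eta$, is the final value of $\beta u/m=\delta w^2/p^2$. They have the form
\[
\rho=\beta m\,\Psi_1,\quad \Psi_1=(1-\beta)^{-3}+O(m,u);\qquad
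\eta=\frac{\beta u}m\,\Psi_2,\quad \Psi_2=E(\infty)^2=1+O(m,u).
\]
The orbit equations are regular in $\beta$ for $0<|\beta|<1$ and small $m,u$. Hence the $\Psi_i$ can be continued along any path in this punctured disc. They obey $(\D-3\beta-2u)\Psi_1=0$ and $(\D+2m-2u)\Psi_2=0$. As in (\ref{eq:outerform}), their Taylor coefficients in $(m,u)$ are polynomials in $\ln\beta$, with coefficients holomorphic for $|\beta|<1$.

Substituting the naive series in these first integrals gives two formal series that do not depend on $s$,
\[
\hat\rho=\delta+\dots,\qquad \hat\eta=\frac{\delta\hat w^2}{1-\delta\hat w^2/2}=c^2\delta+\dots
\]
Their coefficients are polynomials in $L$, which enters only through $\ln\beta$.

One turn around $\beta=0$ adds $2\pi i$ to $\ln\beta$. It multiplies $\rho$ and $\eta$ by first integrals of the form $1+O(m,u)$. On the plane $\beta=1/2$, the functions $\rho=4m$ and $\rho\eta=2u\Psi_2$ are holomorphic coordinates. Therefore
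\begin{equation}
(\hat\rho,\hat\eta)\big|_{L+2\pi i}=h(\hat\rho,\hat\eta),\qquad h(\rho,\eta)=(\rho H_1,\eta H_2),
\label{eq:hol}
\end{equation}
where the functions $H_i(\rho,\eta)=1+O(\rho)$ are holomorphic near the origin.

The map $h$ is tangent to the identity. Taking the logarithm of the operator of substitution by $h$, we write $h=\exp(2\pi i\mathcal N)$, where
\[
\mathcal N=\rho^2N_1(\rho,\eta)\,\partial_\rho+\rho\eta N_2(\rho,\eta)\,\partial_\eta
\]
is a formal vector field. By (\ref{eq:hol}), the shift $L\to L+a$ acts as $\exp(a\mathcal N)$ when $a\in2\pi i\mathbb Z$. Both operations are polynomial in $a$ at each order in $\delta$, so they agree for all $a$. Thus
\begin{equation}
\partial_L\hat\rho=\hat\rho^2N_1(\hat\rho,\hat\eta),\qquad \partial_L\hat\eta=\hat\rho\,\hat\eta\,N_2(\hat\rho,\hat\eta).
\label{eq:RG}
\end{equation}

Each derivative in $L$ raises the order in $\delta$. Hence $\hat\rho/\delta$, $\hat\eta/\delta$ and $\hat w$ are formal power series in $\delta$ and $Y=\delta L$. In particular, the coefficient of $\delta^n$ in $\hat w$ has degree at most $n$ in $L$.

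At $\delta=0$ and fixed $Y$, Eq.~(\ref{eq:RG}) involves only the values $n_i=N_i(0,0)$. It gives
\[
\hat\eta/(c^2\delta)=1+n_2Y+\tfrac12n_2(n_1+n_2)Y^2+\dots
\]
By (\ref{eq:bec}) this equals $1+4Y+2Y^2+\dots$, so $n_1=-3$ and $n_2=4$. Integrating (\ref{eq:RG}), we find the sum of the leading logarithms:
\begin{equation}
\frac{\hat\rho}\delta\to\frac1{1+3Y},\qquad \frac{\hat\eta}\delta\to c^2(1+3Y)^{4/3},\qquad
\hat w\to\frac\pi2\left(1+3\epsilon^2L\right)^{2/3}.
\label{eq:LL}
\end{equation}

We now prove that \emph{the full series $\hat w$, ordered in powers of $\delta$, diverges for almost every $\delta>0$}. The strategy is suggested by planar results. There, the convergence of a Dulac series is tied to that of a normal form \cite{trifonov}, and the holonomy of a saddle-node detects a divergent center manifold \cite{martinet}. The argument below does not use these theorems.

Suppose that the series converges on a set of positive measure. Its $n$th coefficient is then bounded by $K^{n+1}$ on a fixed bounded set of values of $L$ of positive measure. This coefficient is a polynomial of degree at most $n$. By the Remez inequality, its own coefficients obey a bound of the same form. Thus $\hat w$, and with it $\hat\eta$, converges as a power series in $(\delta,Y)$.

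The ratio $\hat\eta(\delta,Y+2\pi i\delta)/\hat\eta(\delta,Y)=H_2(\hat\rho,\hat\eta)$ then converges as well. Since $\partial_\rho H_2(0,0)=8\pi i\neq0$, the implicit function theorem shows that $\hat\rho$ converges. By (\ref{eq:RG}), so does $N_1(\hat\rho,\hat\eta)$.

By (\ref{eq:LL}), the map $(\delta,Y)\mapsto(\rho,\sigma)=(\hat\rho,\hat\eta/\hat\rho)$ is invertible near the origin. Hence $N_1(\rho,\rho\sigma)=\sum_n\rho^nf_n(\sigma)$ converges near $(0,c^2)$. Each $f_n$ is a polynomial of degree at most $n$, so Cauchy's estimates at $\sigma=c^2$ give $|f_n(0)|\le K^{n+1}$. Therefore
\[
f(\rho)=\rho^2N_1(\rho,0)=-3\rho^2+\dots
\]
is a convergent series.

To reach a contradiction we restrict (\ref{eq:LV}) to the plane $u=0$, where $\eta=0$. With $r=\beta m$ the system becomes
\begin{equation}
\D\beta=\beta-\beta^2+r,\qquad \D r=-3\beta r .
\label{eq:sn}
\end{equation}
The map $h$ preserves its generator $f(\rho)\partial_\rho$. The closed form $d\rho/f(\rho)$ is thus unchanged by a turn around $\beta=0$. Consequently
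\[
W=\frac{(\beta-\beta^2+r)f(\rho)}{\partial_r\rho}=\sum_{n\ge2}W_n(\beta)\,r^n,\qquad W_2=-\frac{3\beta}{(1-\beta)^2},
\]
is single valued and holomorphic for $1/4<|\beta|<3/4$ and small $r$.

Since $d\rho/f=[(\D\beta)\,dr-(\D r)\,d\beta]/W$ is closed, $\D W/W$ equals the divergence of (\ref{eq:sn}). That is, $\D W=(1-5\beta)W$, or
\[
\beta(1-\beta)W_n'-[1+(3n-5)\beta]\,W_n=-W_{n-1}' .
\]
If $W_{n-1}$ is holomorphic for $|\beta|<1$, then $W_n$ is such a function plus a multiple of $\beta(1-\beta)^{4-3n}\ln\beta$. This multiple vanishes, because $W_n$ is single valued. So all the $W_n$ are holomorphic in the disc. By the maximum principle, their Cauchy bounds on $|\beta|=1/2$ hold inside that circle. Hence $W$ is holomorphic near $\beta=r=0$.

The function $W/r^2=-3\beta+O(r,\beta^2)$ then vanishes on a holomorphic curve $\beta=-g(r)$, with $g=\sum_{n\ge1}g_nr^n$. This curve is invariant, since $\D(W/r^2)=(1+\beta)W/r^2$. Inserting it in (\ref{eq:sn}) gives $g=r+3rgg'-g^2$, that is,
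\begin{equation}
g_1=1,\qquad g_n=\Big(\frac{3n}2-1\Big)\sum_{i=1}^{n-1}g_ig_{n-i}\ \ge\ n\,g_{n-1}\quad(n\ge2).
\end{equation}
Thus $g_n\ge n!$, and $g$ cannot be holomorphic. This contradiction proves the divergence.

\subsection{General polytropic index}
\label{sect:gen}

Let $\gamma>1/2$ be Diophantine, meaning that $|k\gamma-j|\ge k^{-N}/K$ for some $K,N$ and all integers $j$ and $k\ge1$. Almost every $\gamma$ has this property.

The linear part of $\D$ multiplies $\beta^im^ju^k$ by $i-j\nu-2\gamma k$, which is nonzero for nonconstant monomials. There are thus unique formal series $h_1,h_2,h_3$, without constant terms, such that
\[
\D h_1=\beta,\qquad \D h_2=m,\qquad \D h_3=u .
\]
The quantities $\bar z=ze^{-h_1}$, $\bar w=we^{-h_2}$ and $\bar p=pe^{-h_3}$ are formally conserved. Let $X,M,U$ be the right sides of (\ref{eq:bmu}) with $z,w,p$ replaced by $\bar z,\bar w,\bar p$:
\begin{equation}
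X=\beta e^{h_1-h_2+h_3},\qquad M=me^{(\gamma+1)h_1+h_2+h_3},\qquad U=ue^{\gamma h_1+2h_3}.
\label{eq:lin}
\end{equation}
These variables linearize the flow: $\D X=X$, $\D M=-\nu M$ and $\D U=-2\gamma U$.

We use the following case of Bruno's theorem \cite{bruno}. Let a holomorphic vector field be formally linearizable, with diagonal linear part of eigenvalues $\lambda_i$. Suppose that the nonzero numbers among $\sum_jq_j\lambda_j-\lambda_i$, for integers $q_j\ge0$ with $|q|=\sum q_j\ge2$, have modulus at least $|q|^{-N}/K$. Then the field is holomorphically linearizable.

These hypotheses hold here. Two formal linearizations differ by a map made of resonant monomials. The only nonlinear one is $XU$ in the $M$ component, so this map is polynomial. Hence the series (\ref{eq:lin}) converge. So do the $h_i$, because the three exponents in (\ref{eq:lin}) are independent combinations of them, with determinant $4$.

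At a fixed large $x$ and for small $\delta$, the trajectory lies in the domain of convergence. Thus $\bar z,\bar w,\bar p$ are holomorphic in $\delta$. No nonconstant monomial in $X,M,U$ is independent of $x$, so that
\[
\bar z=\ct z,\qquad \bar w=\ct w,\qquad \gamma\bar p^2=1-\tfrac12\gamma\delta\bar w^2 .
\]
The trajectory stays in this domain until $X$ reaches a small fixed value. Evaluating the first integral $e^{h_2}\Phi$ there, we obtain the exact factorization
\begin{equation}
w_\infty=\bar w\,G(M_*,U_*),\qquad
M_*=MX^\nu=\frac{\delta^\nu\,\bar w^{2\gamma-2}}{\bar p^{2\gamma}\bar z^{3\gamma}},\qquad
U_*=UX^{2\gamma}=\delta\,\frac{\bar w^2}{\bar p^2}\,M_*,
\label{eq:factor}
\end{equation}
with $G$ holomorphic near the origin. Therefore, \emph{for Diophantine $\gamma$ and small $\epsilon$, both $w_\infty$ and $\epsilon^2AR_\infty$ are convergent power series in $\epsilon^2$ and $\epsilon^{4\gamma-2}$}.

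We now compute the first coefficients. On the plane $m=0$ we have $h_2=0$ and $\Phi=1$, so
\[
G=1+G_1M_*+G_2M_*^2+O(M_*^3,M_*U_*).
\]
Since $\Phi=e^{-h_2}G$, the number $G_j$ is the coefficient of $\beta^{j\nu}$ in $\phi_{j0}$.

Put $y=\beta/(1-\beta)$ and $v=y^{-\nu}(1+y)^{-\gamma-1}$. With primes now denoting $d/dy$, Eq.~(\ref{eq:rec}) becomes
\[
I'=-v/y\quad\text{for }I=v\phi_{10},\qquad (v^2\phi_{20})'=-(1+y)v^2\,(I/v)' .
\]
Both $I$ and $v^2\phi_{20}$ vanish at $y=\infty$, and their constant terms at $y=0$ are $G_1$ and $G_2$. Let $\int$ stand for the constant term of $\int_y^\infty$ as $y\to0$. An integration by parts, whose boundary term has no constant part, gives
\[
G_1=\int\frac vy,\qquad G_2=\int vI-2R,\qquad R=\int\frac{(1+y)v^2}y=\mathrm B(2-4\gamma,6\gamma-1).
\]
Next we multiply the identity $[(1+y)v]'=-\nu v/y-(3\gamma-1)v$ by $I$ and integrate. This gives $(3\gamma-1)\int vI=-\nu G_1^2/2-R$. Hence
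\begin{equation}
G_1=\mathrm B(1-2\gamma,3\gamma),\qquad
G_2=-\frac{(\gamma-\frac12)\,G_1^2+(6\gamma-1)\,\mathrm B(2-4\gamma,6\gamma-1)}{3\gamma-1}.
\end{equation}

It remains to find the first naive corrections $z_1,p_1,w_1$, now at fixed $x$. Define
\[
n=1-\frac1\gamma,\qquad P=\sqrt{1-x^{-2\gamma}},\qquad q=\int_0^Px\,dP,\qquad T=\int_0^Px^{3-2\gamma}dP .
\]
The constant terms of the two integrals are
\begin{equation}
C=\ct q=\sqrt\gamma\,c,\qquad J=\ct T=\frac12\,\mathrm B\Big(2-\frac3{2\gamma},\frac12\Big).
\end{equation}
We have $dz_1=q\,dx/P$. The identities $dx/P=d(xP)-n\,dq$ and $d(x^{2-2\gamma})=-2nx^2P\,dP$ then give
\[
z_1=qxP+\frac{x^{2-2\gamma}-1}{2n}-\frac{nq^2}2,\qquad
\int_0^qz_1\,dq=\frac Tn-\frac{q\,(1+x^{2-2\gamma})}{2n}-\frac{nq^3}6 .
\]
Energy conservation gives $\sqrt\gamma\,p_1=(2\gamma x^{-2\gamma}z_1-q^2)/4P$, so that $\sqrt\gamma\,p_1dx=\frac12z_1dq-\frac14q\,dz_1$. Integrating $dw=(x/z)dp$ by parts, we find
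\[
\sqrt\gamma\,w_1=\sqrt\gamma\,xp_1+\frac14\,qz_1-\frac74\int_0^qz_1\,dq .
\]
The term $xp_1$ has no constant part, by (\ref{eq:innerform}). Therefore
\begin{equation}
\bar z=1-\delta\Big(\frac1{2n}+\frac{nC^2}2\Big)+\dots,\qquad
\bar w=c\,(1+A\delta+\dots),\qquad A=\frac{3-7J/C}{4n}+\frac{nC^2}6 .
\end{equation}

We insert these results in (\ref{eq:factor}) and set $\xi=\gamma^\gamma c^{2\gamma-2}\epsilon^{4\gamma-2}$. The outcome is
\begin{equation}
\frac{w_\infty}c=1+G_1\xi+A\epsilon^2+G_2\xi^2
+G_1\Big[(2\gamma-1)A+\frac{3\gamma}{2n}+\frac{4\gamma-3}2\,C^2\Big]\epsilon^2\xi+O(\epsilon^4+\xi^3).
\label{eq:general}
\end{equation}
The coefficients in \S\ref{sect:match} are meromorphic, so (\ref{eq:general}) holds for every irrational $\gamma>1/2$. It also holds for rational $\gamma$, with the remainder multiplied by a power of $|\ln\epsilon|$. The displayed coefficients can have poles only when $4\gamma$ is an integer, and one then takes the constant Laurent terms.

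The term $G_1\xi$ is the one found in Ref.~\cite{emv}. The two hypergeometric functions given there are the parts $y<1$ and $y>1$ of the integral $G_1$. For the unitary gas, $G_1=-9/2$ and $G_2=135/8$.

Finally, let $\gamma=1+a$ with $a\to0$. Then
\[
A=-\frac1a-1+\frac72\ln2+O(a),\qquad G_1=\frac1a+\frac32+O(a),\qquad \xi=\epsilon^2\left[1+a(2L+1)+O(a^2)\right].
\]
The poles cancel, and $G_1\xi+A\epsilon^2\to\epsilon^2(2L+\frac32+\frac72\ln2)$. This reproduces the first-order term of (\ref{eq:bec}), including the corrected constant.

\section{Conclusions}
\label{sect:concl}

The early-time and late-time expansions of the scaling equations converge in overlapping regions. Matching them gives the asymptotic aspect ratio to any order, throughout the range $\gamma>1/2$. We have made the result explicit through relative order $\epsilon^4$ for the BEC, and through four correction terms for a general index.

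The nature of the series depends on the arithmetic of $\gamma$. It converges for almost every index, but for the BEC it is only asymptotic. In that case, arbitrary accuracy at a fixed anisotropy is provided by the resummation of \S\ref{sect:resum}. We have not classified the rational indices for which the series converges, nor treated $\gamma\le1/2$ or traps without cylindrical symmetry.

\begin{thebibliography}{99}
\bibitem{reviews} F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{71}, 463 (1999); S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{80}, 1215 (2008).
\bibitem{castin} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996).
\bibitem{kagan} Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996); \textbf{55}, R18 (1997).
\bibitem{menotti} C. Menotti, P. Pedri, and S. Stringari, Phys. Rev. Lett. \textbf{89}, 250402 (2002).
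\bibitem{emv} I. L. Egusquiza, M. Modugno, and M. A. Valle Basagoiti, \emph{Multiple-scale approach for the expansion scaling of superfluid quantum gases}, arXiv:1107.5833. Our comparisons refer to the arXiv text.
\bibitem{anisimov} S. I. Anisimov and Yu. I. Lysikov, J. Appl. Math. Mech. \textbf{34}, 882 (1970).
\bibitem{kuznetsov} E. A. Kuznetsov, M. Yu. Kagan, and A. V. Turlapov, \emph{Expansion of the strongly interacting superfluid Fermi gas: symmetries and self-similar regimes}, arXiv:1903.04245.
\bibitem{vandyke} M. Van Dyke, \emph{Perturbation Methods in Fluid Mechanics} (Academic Press, New York, 1964).
\bibitem{duignan} N. Duignan, \emph{Normal forms for manifolds of normally hyperbolic singularities and asymptotic properties of nearby transitions}, arXiv:1908.05590, and references therein.
\bibitem{marin} D. Mar\'in and J. Villadelprat, \emph{Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: coefficient properties}, arXiv:2105.09785.
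\bibitem{cgo} L.-Y. Chen, N. Goldenfeld, and Y. Oono, Phys. Rev. E \textbf{54}, 376 (1996).
\bibitem{trifonov} S. I. Trifonov, Math. USSR-Sb. \textbf{69}, 37 (1991).
\bibitem{martinet} J. Martinet and J.-P. Ramis, Publ. Math. IH\'ES \textbf{55}, 63 (1982).
\bibitem{bruno} A. D. Bruno, Trans. Moscow Math. Soc. \textbf{25}, 131 (1971); see also J. Martinet, S\'eminaire Bourbaki, exp. 564 (1980/81), p. 55.
\end{thebibliography}

\end{document}
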